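\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem{egno}[thm]{Example}
\newtheorem*{rmk}{Remark}

\renewcommand\labelenumi{(\theenumi)}
\newcommand\calg{\mathcal G}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\standing[1]{\begin{center}\fbox{\parbox{0.92\textwidth}{#1}}\end{center}}

\title{The connectivity of interchange graphs and realization graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\small 2020 Mathematics Subject Classification: 05C40, 05C07, 05B20
\end{center}

\begin{abstract}
Let $d$ be the degree sequence of a simple graph. The vertices of the \emph{realization graph} of $d$ are the labelled graphs with degree sequence $d$, and two of these are adjacent when they differ by a $2$-switch. Brualdi's \emph{interchange graphs}, on the $(0,1)$-matrices with prescribed row and column sums, form a special case. We prove that the vertex-connectivity of every realization graph equals its minimum degree.

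We then apply this to matrices. The interchange graph of a class of $m\times n$ matrices with no invariant position has connectivity at least $m+n-3$, and this is best possible. For constant line sums we obtain a bound which is attained precisely when a symmetric design exists.
\end{abstract}

\section{Introduction}

An \emph{interchange} in a $(0,1)$-matrix replaces one of the submatrices $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ with the other. Ryser \cite{ryser} showed that any two $(0,1)$-matrices with row sum vector $R$ and column sum vector $S$ are linked by a sequence of interchanges. In 1980 Brualdi \cite{brualdi} defined the \emph{interchange graph} $G(R,S)$, whose vertices are these matrices and whose edges are the interchanges, and posed a series of problems about it; the subsequent work is surveyed in \cite[Chapter 6]{book}. The analogue for simple graphs is the \emph{realization graph} $\calg(d)$ of a degree sequence $d$, which is also connected \cite{fhm}, and which includes the interchange graph as a special case \cite{ap}. These graphs underlie the standard Markov chains for sampling matrices and graphs with given degrees. There has been much recent progress on their structure, including the solution of Brualdi's problem on Hamilton cycles \cite{by,baggett,hf}.

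Given that these graphs are connected, one wants to know how many vertices must be deleted to disconnect them. The minimum degree is an obvious upper bound. For interchange graphs the question has been studied since the 1980s: Shao \cite{shao} proved $3$-connectedness apart from some small cases, and Chen, Guo and Zhang \cite{cgz} proved that the \emph{edge}-connectivity equals the minimum degree. To our knowledge the vertex-connectivity has remained undetermined. For general realization graphs, the best result we know of is that there is no cut vertex. This was announced by Barrus \cite{barrus}, and follows from the work of either Baggett \cite{baggett} or Schv\"ollner \cite{schv}.

Here we answer the question for every degree sequence: the vertex-connectivity of $\calg(d)$ is equal to its minimum degree (Theorem~\ref{main}). In particular this holds for every interchange graph, and the same equality follows for edge-connectivity. Since degrees in $G(R,S)$ are easy to count, we also get explicit sharp bounds on its connectivity.

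The proof uses only the common neighbours of vertices at distance two. Schv\"ollner \cite{schv} recently found the six graphs that these common neighbours can induce in $\calg(d)$. We need an additional symmetry property, so we go through his analysis again in Section~\ref{local}. We then look for vertices of a separating set by completing paths of length two to induced $4$-cycles, in the spirit of the theorem of Brouwer and Mulder \cite{bm} on $\{0,2\}$-graphs. The difficulty is that in a realization graph some paths cannot be completed, and at a given vertex of the separating set the count may fail badly. In Section~\ref{seps} we show by averaging that, for a well-chosen separating set, it cannot fail at every vertex.

\section{Realizations, switches and matrices}

This section fixes terminology and records how interchange graphs arise as realization graphs.

\subsection*{Notation for graphs}

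All graphs are finite and simple. We write $\delta(G)$ for the minimum degree of a graph $G$. A \emph{separator} of a connected graph $G$ is a set $X$ of vertices such that $G-X$ is disconnected. The \emph{connectivity} $\kappa(G)$ is the least size of a separator, with the usual convention that $\kappa(K_r)=r-1$. We always have $\kappa(G)\leq\delta(G)$.

A graph is \emph{complete multipartite} if its vertices are divided into non-empty \emph{parts}, with two vertices adjacent exactly when they lie in different parts. We allow there to be just one part. If $a$ and $b$ are vertices at distance $2$ in $G$, then $M(a,b)$ denotes the subgraph induced on their common neighbours.

\subsection*{Realization graphs}

Take a sequence $d=(d_1,\dots,d_n)$. A \emph{realization} of $d$ is a graph on $\{1,\dots,n\}$ in which $i$ has degree $d_i$, and we assume throughout that a realization exists. To avoid confusion with the vertices and edges of $\calg(d)$, we refer to the elements of $\{1,\dots,n\}$ as \emph{points} and to its $2$-subsets as \emph{pairs}. We regard a realization as a set of pairs.

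If $a$ and $b$ are realizations, then every point lies in equally many pairs of $a\setminus b$ and of $b\setminus a$. So the symmetric difference $a\sd b$ has even size, and is a union of cycles with no pairs in common. In particular, if $a\neq b$ then $|a\sd b|\geq4$. Equality holds if and only if $a\sd b$ is a $4$-cycle whose pairs lie alternately in $a$ and in $b$, and in this case $a$ and $b$ are said to differ by a \emph{$2$-switch}.

The \emph{realization graph} $\calg(d)$ has the realizations of $d$ as its vertices, with $a$ and $b$ adjacent when $|a\sd b|=4$. The only result that we need from the literature is that $\calg(d)$ is connected for every $d$ \cite{fhm}.

\begin{lemma}\label{half}
Suppose $a$ and $b$ are at distance $2$ in $\calg(d)$, and let $D=a\sd b$. Then $|D|$ is $6$ or $8$. If $x\in M(a,b)$, then exactly $\frac12|D|$ of the four pairs of $a\sd x$ lie in $D$.
\end{lemma}

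\begin{proof}
The number $|D|$ is even, greater than $4$ and at most $8$. Writing $\sigma=a\sd x$, we have
\[
4=|x\sd b|=|\sigma\sd D|=4+|D|-2|\sigma\cap D|.\qedhere
\]
\end{proof}

\subsection*{Interchange graphs}

Now take $R=(r_1,\dots,r_m)$ and $S=(s_1,\dots,s_n)$ such that there is a $(0,1)$-matrix with row sums $R$ and column sums $S$. Two such matrices are adjacent in $G(R,S)$ exactly when they differ in four positions. The following observation goes back to Arikati and Peled \cite{ap}.

\begin{lemma}\label{split}
$G(R,S)$ is isomorphic to $\calg(d)$, where $d=(r_1+m-1,\dots,r_m+m-1,s_1,\dots,s_n)$.
\end{lemma}

\begin{proof}
Call the first $m$ points rows and the others columns. Suppose a realization of $d$ contains $e$ pairs of rows and $f$ pairs of columns. Subtracting the degrees of the columns from those of the rows gives $2e-2f=m(m-1)$, so that $e=\binom m2$ and $f=0$. The remaining pairs of the realization are the positions of the $1$s in a matrix with line sums $R$ and $S$. This gives a bijection which preserves adjacency.
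\end{proof}

\begin{egno}\label{cone}
Take $m,n\geq2$, with $R=(n-1,\dots,n-1,1)$ and $S=(m-1,\dots,m-1,1)$; this family also appears in \cite[Remark 4.3]{schv}. A matrix in the class is determined by its last row and last column. There is one matrix $Z$ with a $1$ in position $(m,n)$. For each $i<m$ and $j<n$ there is one matrix $Z_{ij}$ with $1$s in positions $(i,n)$ and $(m,j)$, and this is obtained from $Z$ by an interchange. Distinct matrices $Z_{ij}$ and $Z_{kl}$ are adjacent if and only if $i=k$ or $j=l$.

So $Z$ has degree $(m-1)(n-1)$, and each $Z_{ij}$ has degree $m+n-3$. When $m=n=3$ the graph is $K_{1,2,2}$.
\end{egno}

\section{Vertices at distance two}\label{local}

Say that a connected graph $G$ is \emph{quadrilateral} if it satisfies the following two conditions.
\begin{enumerate}
\item[(Q1)]
For any vertices $a,b$ at distance $2$, the graph $M(a,b)$ is complete multipartite, and its list of part sizes is one of
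\[
(2,\dots,2),\qquad(3),\qquad(4),\qquad(1,2),\qquad(1,3).
\]
\item[(Q2)]
If $a,x,b,y$ are the vertices of an induced $4$-cycle, in cyclic order, then the part of $M(a,b)$ containing $x$ and $y$ has the same size as the part of $M(x,y)$ containing $a$ and $b$.
\end{enumerate}
Our aim in this section is to show that realization graphs are quadrilateral. Condition (Q1) for these graphs is contained in \cite[Theorem 3.1]{schv}, and we follow the same division into cases.

\subsection*{Some small graphs}

Write $K_{6,6}^-$ for the graph obtained by deleting a perfect matching from $K_{6,6}$. The graphs in the next lemma are all known (see \cite[Remark 3.3]{schv}), but they are quick to derive.

\begin{lemma}\label{small}
We have the following isomorphisms, and each graph listed is quadrilateral.
\begin{enumerate}
\item
$G(R,S)\cong K_{3,3}$ when $R=S=(1,1,1)$.
\item
$G(R,S)\cong K_{1,2,2}$ when $R=S=(2,2,1)$.
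\item
$\calg(2,1,1,1,1)\cong\calg(3,2,2,2,1)\cong K_{2,2,2}$.
\item
$\calg(2,2,2,1,1)\cong K_{1,3,3}$.
\item
$\calg(2,2,2,2,2)\cong K_{6,6}^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
\leavevmode
\begin{enumerate}
\item
Two $3\times3$ permutation matrices are adjacent exactly when they have opposite signs.
\item
This is Example~\ref{cone}.
\item
A realization of $(2,1,1,1,1)$ is determined by the two neighbours of the point of degree $2$. Two realizations are adjacent unless these sets of neighbours are disjoint.

For $(3,2,2,2,1)$, let $z$ and $w$ be the points of degrees $3$ and $1$, and $p,q,r$ the others. The realizations are
\[
u_p=\{zw,zq,zr,pq,pr\},\qquad v_p=\{zp,zq,zr,wp,qr\}
\]
and their images under permutations of $p,q,r$. Each of $u_p\sd u_q$, $v_p\sd v_q$ and $u_p\sd v_q$ has size $4$, while $u_p\sd v_p$ has size $6$.
\item
One realization is a triangle together with a disjoint pair. The other six are paths, corresponding to the orderings of the three points of degree $2$. The first realization is adjacent to all the paths, and two paths are adjacent exactly when their orderings differ by a transposition.
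\item
The realizations are the twelve $5$-cycles. Each has five neighbours, obtained by transposing two consecutive points. The symmetries of a pentagon are even permutations, so the sign of a cyclic ordering divides the twelve cycles into two classes of six, and adjacent cycles lie in different classes. A $5$-regular bipartite graph on $6+6$ vertices is $K_{6,6}^-$.
\end{enumerate}
In these five cases the part sizes of every $M(a,b)$ are, respectively,
\[
(3),\qquad(1,2),\qquad(2,2),\qquad(1,3),\qquad(4).
\]
So (Q1) holds. Within each graph all parts with more than one vertex have the same size, so (Q2) holds too.
\end{proof}

\subsection*{Differences of size eight}

\begin{lemma}\label{eight}
Suppose $a$ and $b$ are at distance $2$ in $\calg(d)$, and that $D=a\sd b$ has size $8$. Then $M(a,b)$ is complete multipartite, and its parts are the sets $\{x,x\sd D\}$ for $x\in M(a,b)$.
\end{lemma}

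\begin{proof}
Take $x\in M(a,b)$, and let $\sigma=a\sd x$ and $\tau=x\sd b$. By Lemma~\ref{half}, $D$ is the disjoint union of the $4$-cycles $\sigma$ and $\tau$. Since $a$ and $x$ agree on $\tau$, the pairs of $\tau$ lie alternately inside and outside $a$. So $x\sd D=a\sd\tau=b\sd\sigma$ is a realization. It is adjacent to $a$ and $b$, but not to $x$.

Let $y$ be any further vertex of $M(a,b)$. Then $\rho=a\sd y$ is a $4$-cycle contained in $D$, and is different from $\sigma$ and $\tau$. Distinct $4$-cycles share at most two pairs, so $\rho$ shares exactly two pairs with each of $\sigma$ and $\tau$. Hence $|x\sd y|=|\sigma\sd\rho|=4$, and $y$ is adjacent to $x$.
\end{proof}

\subsection*{Differences of size six}

\begin{lemma}\label{six}
Suppose $a$ and $b$ are at distance $2$ in $\calg(d)$, and that $D=a\sd b$ has size $6$. Then $\calg(d)$ has an induced subgraph $H$ containing $a$ and $b$ such that:
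\begin{enumerate}
\item
$H$ is isomorphic to one of the graphs in Lemma~\ref{small};
\item
if $u,v\in H$ are at distance $2$ in $\calg(d)$ and $|u\sd v|=6$, then $M(u,v)\subseteq H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Being a union of cycles with no pairs in common, $D$ is a $6$-cycle or a union of two triangles with at most one common point. At a point of degree $2$ in $D$, exactly one of the two pairs lies in $a$. This cannot happen at all three points of a triangle, so in the second case the triangles do have a common point.

If $D$ is a $6$-cycle, let $P$ be the copy of $K_{3,3}$ formed by $D$ and its three long diagonals. Otherwise let $P$ be the set of all ten pairs on the five points of $D$. Define $H$ to be the subgraph induced on the realizations which agree with $a$ outside $P$.

For (2), take $x\in M(u,v)$. By Lemma~\ref{half}, three pairs of the $4$-cycle $u\sd x$ lie in $u\sd v\subseteq P$. These form a path of length $3$. As $P$ is complete or complete bipartite, the pair joining the ends of this path also lies in $P$. So $x\in H$.

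For (1), suppose first that $D$ is a $6$-cycle, and regard subsets of $P$ as $3\times3$ matrices. Then $H$ is the interchange graph containing $a\cap P$. This matrix is the sum of the permutation matrix $a\cap D$ and a matrix with $j$ entries equal to $1$, in distinct rows and columns, where $0\leq j\leq3$. Up to permuting lines and exchanging $0$ with $1$, we are in case (1) of Lemma~\ref{small} if $j$ is $0$ or $3$, and in case (2) otherwise.

Now suppose $D$ consists of two triangles with a common point $z$. Then $H$ is the realization graph of the degree sequence of $a\cap P$. In $a\cap D$ the point $z$ has degree $2$, and the other four points have degree $1$. The set $P\setminus D$ is a $4$-cycle on these four points. According as $a$ contains no pair, one pair, two meeting pairs or two disjoint pairs of this cycle, the degree sequence of $a\cap P$ is
\[
(2,1,1,1,1),\qquad(2,2,2,1,1),\qquad(3,2,2,2,1)\qquad\text{or}\qquad(2,2,2,2,2).
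\]
If $a$ contains three or four pairs of the cycle, then the complement of $a\cap P$ in $P$ has the second or the first of these sequences. Taking complements does not change the realization graph, so Lemma~\ref{small} covers every case.
\end{proof}

\begin{propn}\label{quad}
Every realization graph is quadrilateral.
\end{propn}

\begin{proof}
Take $a,b$ at distance $2$. If $|a\sd b|=8$, then Lemma~\ref{eight} gives (Q1). Moreover, if $a,x,b,y$ is an induced $4$-cycle, then the same lemma gives $x\sd y=a\sd b$. Applying the lemma to $x$ and $y$, we see that both parts in (Q2) have size $2$.

If $|a\sd b|=6$, take $H$ as in Lemma~\ref{six}. Then $M(a,b)\subseteq H$, so (Q1) follows from Lemma~\ref{small}. If $a,x,b,y$ is an induced $4$-cycle, then $|x\sd y|\neq8$, since otherwise Lemma~\ref{eight} applied to $x$ and $y$ would give $a\sd b=x\sd y$. So $|x\sd y|=6$, and $M(x,y)\subseteq H$ as well. Now (Q2) follows from the corresponding property of $H$.
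\end{proof}

\section{Minimum separators}\label{seps}

We now leave realizations aside, and show that $\kappa(G)=\delta(G)$ for any quadrilateral graph $G$. We argue by contradiction.

\standing{Until the end of the proof of Theorem~\ref{general}, $G$ is a quadrilateral graph with $\kappa(G)<\delta(G)$.}

\subsection*{Choosing the separator}

The graph $G$ is not complete, so it has a separator. Choose a separator $X$ of size $\kappa(G)$ and a component $A$ of $G-X$, in such a way that $|A|$ is as small as possible. Let $B$ be the set of vertices outside $A\cup X$. Each component of $G-X$ has at least two vertices, because an isolated vertex of $G-X$ would have degree at most $|X|<\delta(G)$. In particular, $|A|,|B|\geq2$.

For $x\in X$, let $\alpha(x)$ and $\beta(x)$ be the numbers of neighbours of $x$ in $A$ and in $B$. Both are positive, since otherwise $X\setminus\{x\}$ would be a separator. Set
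\[
X_1=\{x\in X\mid\beta(x)=1\},\qquad X_2=\{x\in X\mid\beta(x)\geq2\}.
\]

\begin{lemma}\label{shift}
\leavevmode
\begin{enumerate}
\item
$\alpha(x)\geq2$ for every $x\in X$.
\item
Each vertex of $B$ has at most one neighbour in $X_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\leavevmode
\begin{enumerate}
\item
If $a$ is the only neighbour of $x$ in $A$, then $(X\setminus\{x\})\cup\{a\}$ separates the non-empty set $A\setminus\{a\}$ from $B\cup\{x\}$. This separator has size $\kappa(G)$ and leaves a component smaller than $A$, contrary to our choice.
\item
If $b\in B$ has two neighbours $x,x'\in X_1$, then $(X\setminus\{x,x'\})\cup\{b\}$ separates the non-empty set $B\setminus\{b\}$ from $A\cup\{x,x'\}$. But this set has size $\kappa(G)-1$.\qedhere
\end{enumerate}
\end{proof}

\subsection*{Crossings}

A \emph{crossing} is an element $(a,b)$ of $A\times B$ such that $a$ and $b$ have a common neighbour. For any crossing, $a$ and $b$ are at distance $2$ and $M(a,b)\subseteq X$. We say that $(a,b)$ is a crossing \emph{at} $x$ if $x\in M(a,b)$.

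If the part sizes of $M(a,b)$ are $(1,2)$ or $(1,3)$, we call the crossing a \emph{star}. The vertex in the part of size $1$ is its \emph{hub}, and the other two or three vertices are its \emph{tips}. For $x\in X$, define:
\begin{itemize}
\item
$h(x)$ to be the number of stars with hub $x$;
\item
$t(x)$ to be the number of stars having $x$ as a tip;
\item
$p(x)$ to be the number of crossings at $x$ which are not stars.
\end{itemize}
Then
\[
h(x)+t(x)+p(x)=\alpha(x)\beta(x).\tag{$*$}
\]

Every crossing at $x$, other than a star with hub $x$, supplies a vertex of $X$ at distance $2$ from $x$. Let $Y(x)$ be the set of vertices obtained in this way: that is, the set of all $y\neq x$ which lie in the same part of $M(a,b)$ as $x$, for some crossing $(a,b)$ at $x$. The next lemma shows that there is little repetition among these vertices.

\begin{lemma}\label{lower}
For every $x\in X$ we have $|Y(x)|\geq t(x)+\frac34p(x)$. If $x\in X_1$, then $|Y(x)|\geq t(x)+p(x)$.
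\end{lemma}

\begin{proof}
Give weight $1$ to each star having $x$ as a tip. Give each non-star crossing at $x$ weight $\frac34$ if $x\in X_2$, and weight $1$ if $x\in X_1$. Each of these crossings $(a,b)$ now divides its weight equally among the other vertices in the part of $M(a,b)$ containing $x$. It is enough to show that each $y\in Y(x)$ receives at most $1$ in total.

Suppose $M(x,y)$ contains $i$ vertices of $A$ and $j$ vertices of $B$, so that $i,j\geq1$. The crossings which contribute to $y$ are the $ij$ crossings formed from these vertices. There are no edges between $A$ and $B$, so these $i+j$ vertices all lie in one part of $M(x,y)$. Let $l$ be the size of this part; then $i+j\leq l\leq4$. By (Q2), each of the $ij$ crossings divides its weight among exactly $l-1$ vertices.

If $l\leq3$ or $j=1$, then $ij\leq l-1$, and so $y$ receives at most $1$. Otherwise $l=4$ and $j\geq2$. In this case $x\in X_2$, and none of the $ij$ crossings is a star, since stars have no part of size $4$. As $ij\leq4$, the vertex $y$ receives at most $4\cdot\frac34\cdot\frac13=1$.
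\end{proof}

Because $X$ is assumed to be small, it follows that hubs must be plentiful.

\begin{lemma}\label{hubs}
We have $h(x)\geq1$ for every $x\in X$, and $t(x)\leq h(x)$ for every $x\in X_2$.
\end{lemma}

\begin{proof}
Fix $x$, and omit it from the notation. The set $X$ contains $x$, the $\deg x-\alpha-\beta$ neighbours of $x$ outside $A\cup B$, and $Y$. These three sets are disjoint, so
\[
1+(\deg x-\alpha-\beta)+|Y|\leq|X|\leq\deg x-1,
\]
and therefore $|Y|\leq\alpha+\beta-2$.

If $x\in X_1$, then Lemma~\ref{lower} gives $t+p\leq\alpha-1$, and so $h\geq1$ by $(*)$.

If $x\in X_2$, then $(\alpha-2)(\beta-2)\geq0$ by Lemma~\ref{shift}(1). Using Lemma~\ref{lower} and $(*)$, we get
\[
t+\tfrac34p\leq\alpha+\beta-2\leq\tfrac12\alpha\beta=\tfrac12(h+t+p).
\]
Hence $t+\frac12p\leq h$. This gives $t\leq h$. It also gives $h\geq1$, since $h$, $t$ and $p$ are not all zero.
\end{proof}

\subsection*{Averaging over the separator}

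A star has just one hub and at least two tips. Combined with Lemma~\ref{shift}(2), this is enough to contradict Lemma~\ref{hubs}.

\begin{thm}\label{general}
Every quadrilateral graph has connectivity equal to its minimum degree.
\end{thm}

\begin{proof}
Suppose not, and keep the notation above. By Lemma~\ref{hubs}, the sum
\[
\Sigma=\sum_{x\in X_2}\bigl(t(x)-h(x)\bigr)
\]
is at most $0$. We evaluate $\Sigma$ one star at a time. A star $(a,b)$ contributes the number of its tips in $X_2$, less $1$ if its hub is in $X_2$. The hub and the tips are all adjacent to $b$, so at most one of them lies in $X_1$, by Lemma~\ref{shift}(2). Hence every star has a tip in $X_2$, and contributes at least $0$. A star with no tip in $X_1$ contributes at least $1$.

The set $X$ is non-empty because $G$ is connected. Choose $x\in X_1$ if $X_1\neq\emptyset$, and otherwise choose any $x\in X$. By Lemma~\ref{hubs} there is a star with hub $x$, and in either case this star has no tip in $X_1$. So $\Sigma\geq1$, a contradiction.
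\end{proof}

\begin{rmk}
Maurer \cite{maurer} showed that in the basis graph of a matroid each $M(a,b)$ has part sizes $(2)$, $(1,2)$ or $(2,2)$. These graphs are therefore quadrilateral, and Theorem~\ref{general} contains Liu's theorem \cite{liu} that their connectivity equals their minimum degree.
\end{rmk}

\section{Connectivity of realization graphs}

\subsection*{Arbitrary degree sequences}

Proposition~\ref{quad}, Theorem~\ref{general} and Lemma~\ref{split} together give our main result.

\begin{thm}\label{main}
For every degree sequence $d$, the connectivity of $\calg(d)$ equals its minimum degree. In particular, the connectivity of $G(R,S)$ is the least number of interchanges available in a $(0,1)$-matrix with row sums $R$ and column sums $S$.
\end{thm}

The edge-connectivity of a graph lies between its connectivity and its minimum degree. So the theorem of Chen, Guo and Zhang \cite{cgz} also extends to all realization graphs.

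\begin{eg}
We return to Example~\ref{cone}, where Theorem~\ref{main} says that the connectivity is $m+n-3$. Take $m,n\geq3$, and consider the separator formed by the neighbours of $Z_{11}$. Every crossing at $Z$ is a star with hub $Z$, so counting at $Z$ finds no vertices at distance $2$. At each of the other vertices of the separator, every crossing is a star with that vertex as a tip. This is the behaviour which makes it necessary to average.

A minimum separator need not be the neighbourhood of a vertex. Take $m=3$ and $n\geq5$, and split $\{1,\dots,n-1\}$ into sets $J$ and $J'$ of size at least $2$. Then
\[
\{Z\}\cup\{Z_{1j}\mid j\in J\}\cup\{Z_{2j}\mid j\in J'\}
\]
is a separator of size $n=m+n-3$, and it leaves components of sizes $|J|$ and $|J'|$.
\end{eg}

\subsection*{Matrices with no invariant position}

We finish by making Theorem~\ref{main} explicit for interchange graphs. A position is \emph{invariant} if all the matrices in the class have the same entry there. When there are no invariant positions, the following elementary count bounds the minimum degree.

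\begin{lemma}\label{fourcycles}
Suppose $T$ is a strongly connected orientation of $K_{m,n}$, where $m,n\geq2$. Then $T$ contains at least $m+n-3$ directed $4$-cycles.
\end{lemma}

\begin{proof}
First observe that in any such digraph each vertex $v_0$ lies on a directed $4$-cycle. Indeed, take a shortest directed cycle $v_0,v_1,v_2,v_3,\dots$ through $v_0$. If its length were greater than $4$, then the arc between $v_0$ and $v_3$ would give a shorter one, whichever way it is directed.

So we can choose a maximal set $U$ of at least four vertices such that $T[U]$ is strongly connected and contains at least $|U|-3$ directed $4$-cycles. Assume that $U$ is not the whole vertex set. If some vertex outside $U$ both sends an arc to $U$ and receives an arc from $U$, then by the first paragraph we can add it to $U$, contradicting maximality.

So each vertex outside $U$ either only receives arcs from $U$ or only sends arcs to $U$. Since $T$ is strongly connected, there is an arc $w\to w'$ with $w$ of the first kind and $w'$ of the second. Any arc $u\to u'$ in $T[U]$, with $u$ in the same class of the bipartition as $w$, gives a directed cycle $w\to w'\to u\to u'\to w$. There are at least two such arcs, because $T[U]$ contains a directed $4$-cycle. So we can add $w$ and $w'$ to $U$, again a contradiction.
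\end{proof}

\begin{cory}\label{mn}
Suppose the class of $m\times n$ $(0,1)$-matrices with line sums $R$ and $S$ is non-empty and has no invariant position. Then $\kappa(G(R,S))\geq m+n-3$. For all $m,n\geq2$ there is such a class for which equality holds.
\end{cory}

\begin{proof}
The hypothesis forces $m,n\geq2$. Given a matrix in the class, orient $K_{m,n}$ by directing the edge $ij$ from row $i$ to column $j$ exactly when the $(i,j)$-entry is $1$. Interchanges in the matrix correspond to directed $4$-cycles.

The positions where our matrix differs from another member of the class form a subdigraph with equal in- and out-degree at each vertex, so each of these positions lies on a directed cycle. As no position is invariant, every arc lies on a directed cycle, and the orientation is strongly connected. Now apply Lemma~\ref{fourcycles} and Theorem~\ref{main}. Example~\ref{cone} gives equality.
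\end{proof}

\subsection*{Constant line sums}

When all the line sums are equal, the connectivity is much larger. By a \emph{symmetric design} with parameters $n,k$ we mean an $n\times n$ $(0,1)$-matrix with all line sums $k$ in which the scalar product of two distinct rows is constant.

\begin{cory}
Suppose $0<k<n$, and that $R=S=(k,\dots,k)$ has length $n$. Then
\[
\kappa(G(R,S))\geq\frac{nk^2(n-k)^2}{2(n-1)},
\]
with equality if and only if there is a symmetric design with parameters $n,k$.
\end{cory}

\begin{proof}
Take a matrix in the class, and let $\lambda_{ij}$ be the scalar product of rows $i$ and $j$. The degree of this matrix in $G(R,S)$ is $\sum_{i<j}(k-\lambda_{ij})^2$. Counting by columns gives $\sum_{i<j}\lambda_{ij}=n\binom k2$, so the mean value of $k-\lambda_{ij}$ is $k(n-k)/(n-1)$. By convexity the degree is at least
\[
\binom n2\left(\frac{k(n-k)}{n-1}\right)^2,
\]
with equality exactly when all the $\lambda_{ij}$ are equal. The result now follows from Theorem~\ref{main}.
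\end{proof}

\begin{eg}
The Fano plane is a symmetric design with $n=7$ and $k=3$. So the interchange graph of the $7\times7$ matrices with all line sums $3$ has connectivity exactly $84$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{ap}
S.~R. Arikati and U.~N. Peled, The realization graph of a degree sequence with majorization gap $1$ is Hamiltonian, \emph{Linear Algebra Appl.} \textbf{290} (1999), 213--235.

\bibitem{baggett}
J.~S. Baggett, Maximal Hamiltonicity of realization graphs of degree sequences, arXiv:2609.08007.

\bibitem{by}
J.~S. Baggett and H.~Yan, Interchange graphs of $(0,1)$-matrices are maximally Hamiltonian, arXiv:2607.13165.

\bibitem{barrus}
M.~D. Barrus, Connectivity in realization graphs, abstract of a talk, 2019.

\bibitem{bm}
A.~E. Brouwer and H.~M. Mulder, The vertex connectivity of a $\{0,2\}$-graph equals its degree, \emph{Discrete Math.} \textbf{169} (1997), 153--155.

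\bibitem{brualdi}
R.~A. Brualdi, Matrices of zeros and ones with fixed row and column sum vectors, \emph{Linear Algebra Appl.} \textbf{33} (1980), 159--231.

\bibitem{book}
R.~A. Brualdi, \emph{Combinatorial Matrix Classes}, Encyclopedia of Mathematics and its Applications \textbf{108}, Cambridge University Press, 2006.

\bibitem{cgz}
R.~Chen, X.~Guo and F.~Zhang, The edge connectivity of interchange graphs of classes of matrices of zeros and ones, \emph{J. Xinjiang Univ.} \textbf{5} (1988), 17--25.

\bibitem{fhm}
D.~R. Fulkerson, A.~J. Hoffman and M.~H. McAndrew, Some properties of graphs with multiple edges, \emph{Canad. J. Math.} \textbf{17} (1965), 166--177.

\bibitem{hf}
P.~Hlad\'ik and J.~Fink, The realization graph of every degree sequence has a Hamilton path, arXiv:2607.18146.

\bibitem{liu}
G.~Liu, A lower bound on connectivities of matroid base graphs, \emph{Discrete Math.} \textbf{69} (1988), 55--60.

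\bibitem{maurer}
S.~B. Maurer, Matroid basis graphs I, \emph{J. Combin. Theory Ser. B} \textbf{14} (1973), 216--240.

\bibitem{ryser}
H.~J. Ryser, Combinatorial properties of matrices of zeros and ones, \emph{Canad. J. Math.} \textbf{9} (1957), 371--377.

\bibitem{schv}
V.~N. Schv\"ollner, Induced $4$-cycles in realization graphs, arXiv:2612.50819.

\bibitem{shao}
J.~Shao, The connectivity of interchange graph of class $\mathcal A(R,S)$ of $(0,1)$-matrices, \emph{Acta Math. Appl. Sinica} \textbf{2} (1985), 304--308.

\end{thebibliography}

\end{document}
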